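\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb RP}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{Poincar\'e duality and vector fields on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the exact range of the Klein--Richter periodicity theorem. The $j$-fold suspension preserves the spines of all Poincar\'e complexes whose top cell splits after $\ell$ suspensions if and only if $j$ is even and $S^{j-1}$ has $\ell-1$ independent vector fields. For every $\ell$ we determine the largest period of such a spine. In particular, every power of two is a period.
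\end{abstract}
\maketitle

\section{Introduction}

A connected finite oriented Poincar\'e complex of dimension $n\ge 3$ has the form $X=K\cup D^n$ with $\dim K<n$ \cite{Wall}. The complex $K$ is its \emph{spine}. Hodgson \cite{Hodgson} asked whether $\Sigma K$ is again a spine.

Call $X$ \emph{$\ell$-split} if its top cell splits off after $\ell$ suspensions, that is, if there is a degree one map $S^{n+\ell}\to\Sigma^\ell X$. Klein and Richter \cite[Thm.~A]{KR1} proved that if $X$ is $1$-split, then $\Sigma^2K$ is the spine of a $1$-split Poincar\'e complex. Their sequel \cite[Thm.~A]{KR2} treats $\ell\ge2$, with $2^{\phi(\ell-1)}$ suspensions in place of two. Here $\phi(k)$ counts the integers in $[1,k]$ congruent to $0,1,2$ or $4$ modulo $8$. These results give sufficient conditions, and they leave open

\medskip\noindent{\bf Question 1.} {\it For which $\ell$ and $j$ is $\Sigma^jK$ a spine whenever $K$ is the spine of an $\ell$-split Poincar\'e complex?}
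\medskip

Odd values of $j$ are easily excluded.

\begin{ex}\label{lens}
The lens space $X=S^3/C_3$ has spine $K=S^1\cup_3e^2$. The group $\pi_3(\Sigma K)\cong\Z/3$ is generated by the Hopf map, and is detected by the mod $3$ cup square in the mapping cone. Cup products vanish in $\Sigma X$, so $X$ is $1$-split.

Suppose $j$ is odd and $\Sigma^jK$ is the spine of $Y$. Then $Y$ has dimension $2j+3$, and a generator $x\in H^{j+1}(Y;\Z/3)$ has $x^2=0$. The Bockstein gives $2x\cdot\beta x=0$, which contradicts duality.
\end{ex}

Let $\rho$ be the Radon--Hurwitz function: if $j$ is an odd multiple of $2^{4p+q}$ with $0\le q\le3$, then $\rho(j)=8p+2^q$. By Adams \cite{Adams}, $S^{j-1}$ has exactly $\rho(j)-1$ independent vector fields. We answer Question 1 completely.

\begin{bigthm}\label{A}
For integers $\ell,j\ge1$, the following are equivalent.
\begin{enumerate}
\item If $K$ is the spine of an $\ell$-split Poincar\'e complex $X^n$, then $\Sigma^jK$ is a spine.
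\item The integer $j$ is even and $\ell\le\rho(j)$.
\end{enumerate}
When they hold, $\Sigma^jK$ is the spine of an $\ell$-split Poincar\'e complex of dimension $n+2j$. When they fail, there is a counterexample which is a closed smooth manifold.
\end{bigthm}

The implication $(2)\Rightarrow(1)$ is the theorem of Klein and Richter; the converse is new. The argument in \cite{KR2} uses a Hopf invariant for $\Omega^\ell\Sigma^\ell K$ defined after only $\ell$ suspensions. We do not know a construction of such a map for $\ell\ge2$, so we include a different proof.

That proof applies to odd $j$ as well. Call $K$ a \emph{mod $2$ spine} if some $K\cup D^N$ with $N>\dim K$ satisfies $N$-dimensional Poincar\'e duality with mod $2$ coefficients.

\begin{bigthm}\label{B}
The complex $\Sigma^jK$ is a mod $2$ spine for the spine $K$ of every $\ell$-split Poincar\'e complex if and only if $\ell\le\rho(j)$.
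\end{bigthm}

So at the prime $2$, the hypothesis of \cite[Thm.~A]{KR1} already gives a positive answer to Hodgson's original question.

Following \cite{KR1}, the \emph{period} of a finite complex $K$ is the least $d>0$ for which there is an integer $c$ such that $\Sigma^{c+id}K$ is a spine for all $i\ge1$. Let $a(\ell)$ be the least positive even integer with $\rho(a(\ell))\ge\ell$. The values for $\ell=1,2,\dots$ are
\[
2,\ 2,\ 4,\ 4,\ 8,\ 8,\ 8,\ 8,\ 16,\ 32,\ 64,\ 64,\ 128,\ \dots,
\]
and $a(\ell)=2^{\phi(\ell-1)}$ for $\ell\ge2$. The spine of an $\ell$-split complex has period at most $a(\ell)$ \cite[Cor.~D]{KR2}.

\medskip\noindent{\bf Question 2.} {\it Can this bound on the period be lowered?}
\medskip

Theorem~\ref{A} does not settle this, because the progression $c+id$ need not pass through $0$. The only finite periods determined in \cite{KR1,KR2} are $1$ and $2$.

\begin{bigthm}\label{C}
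For every $\ell\ge1$ there is an $\ell$-split Poincar\'e complex whose spine has period exactly $a(\ell)$.
\end{bigthm}

As $S^2\vee S^2$ has period $1$, we obtain

\begin{bigcor}
Every power of two is the period of a spine.
\end{bigcor}

In \S\ref{sec:hopf} we construct Poincar\'e complexes from vector fields. The construction was suggested by the knot products of Kauffman and Neumann \cite{KN}. In \S\ref{sec:lin} we derive an obstruction from Lin's theorem, in terms of the quadratic dualities of \cite{KR2}. The use of Lin's theorem to study Hopf invariants comes from Mahowald's root invariant \cite{MR}. We prove Theorems~\ref{A} and~\ref{B} in \S\ref{sec:AB}, and Theorem~\ref{C} in \S\ref{sec:C}. Our examples rest on the behavior of the image of $J$ in stunted projective spaces, which was worked out by Mahowald \cite{MahJ}; we prove the cases that we need.

\section{Cup products and Hopf invariants}\label{sec:hopf}

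Spaces are based and of CW type, and shuffles of smash factors are suppressed. We write $\Delta$ for the reduced diagonal. A complex $X=K\cup D^n$ with fundamental class $[X]$ satisfies duality over a field exactly when $\Delta_*[X]\in\tilde H_*(K)\otimes\tilde H_*(K)$ is a nondegenerate tensor. If $X$ is finite and simply connected, and this holds over every prime field, then $X$ is a Poincar\'e complex.

For a Euclidean space $W$, let $S(W)$ be the unit sphere and $S^W$ the one-point compactification. Let $[S(W)]$ generate the \emph{reduced} homology of $S(W)$. For $u\in W$, let $T_u$ be translation by $u$ on any space of the form $S^W\wedge A$.

We use a version of the geometric Hopf invariant of Crabb and Ranicki \cite{CR}. Given $g\colon S^W\wedge A\to S^W\wedge B$ and $w\in S(W)$, define
\begin{gather*}
h(g,w)\colon S^{\R}\wedge S^W\wedge A\to(S^W\wedge B)\wedge(S^W\wedge B),\\
h(g,w)(t,x)=
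\begin{cases}
g(x)\wedge T_{tw}\,g(x)&t\ge0,\\
g(x)\wedge g(T_{|t|w}\,x)&t\le0.
\end{cases}
\end{gather*}
Part (a) of the next lemma is a form of \cite[Thm.~5.14]{BS}.

\begin{lem}\label{hopf}
Let $\dim W=j\ge1$.
\begin{enumerate}
\item[(a)] The reduced diagonal of the mapping cone $C_g$ is homotopic to
\[
C_g\to\Sigma(S^W\wedge A)\xrightarrow{\pm h(g,w)}(S^W\wedge B)^{\wedge2}\to C_g\wedge C_g.
\]
\item[(b)] Let $A=S^n$ with $n\ge1$, and write $g_*[S^{j+n}]=\Sigma^jb$. As $w$ varies, the $h(g,w)$ define a map $S(W)_+\wedge S^{1+j+n}\to\Sigma^{2j}B\wedge B$. It carries $[S(W)]\times[S^{1+j+n}]$ to $\pm\Sigma^{2j}\Delta_*b$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z=S^W\wedge A$ and $Z'=S^W\wedge B$. The formula $x\wedge T_{tw}x$, for $0\le t\le\infty$, gives nullhomotopies of $\Delta_Z$ and $\Delta_{Z'}$. The second extends the diagonal of $C_g$ over $C_g\cup CZ'\simeq\Sigma Z$. On one cone of $\Sigma Z$ the resulting map is the half $t\ge0$ of $h(g,w)$. On the other it factors through the diagonal $CZ\to CZ\wedge CZ$. Since $CZ\wedge CZ$ is contractible, we may deform this diagonal rel $Z$ to the first nullhomotopy. That gives the half $t\le0$, and proves (a).

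For (b), substitute $u=|t|w$. The class in question is then a signed sum of the images of $[S^W\wedge Z]$ under the two maps
\[
(u,x)\mapsto g(x)\wedge T_u\,g(x),\qquad (u,x)\mapsto g(x)\wedge g(T_u\,x).
\]
Up to a linear automorphism of $W\oplus W$, these are $\Sigma^{2j}\Delta_B\circ(1\wedge g)$ and $(g\wedge g)\circ\Sigma^{2j}\Delta_{S^n}$. The second is nullhomotopic.
\end{proof}

Let $V=\R^\ell$ and $W=\R^j$, and fix $v_0\in S(V)$. If $\ell\le\rho(j)$, the Hurwitz--Radon theorem provides a bilinear map
\begin{equation}\label{HR}
W\times V\to W,\quad(z,v)\mapsto e_zv,\qquad |e_zv|=|z|\,|v|,\quad e_zv_0=z.
\end{equation}

\begin{prop}\label{construct}
Let $X^n$ be an $\ell$-split Poincar\'e complex with spine $K$, and let $\ell\le\rho(j)$. There is a complex $Y=\Sigma^jK\cup D^{n+2j}$, whose top cell splits off after $\ell$ suspensions, such that
\[
\Delta_*[Y]=\pm\Sigma^{2j}\Delta_*[X].
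\]
The equation holds integrally if $\ell\ge2$, and modulo $2$ if $\ell=1$. In particular, $Y$ is a Poincar\'e complex if $\ell\ge2$.
\end{prop}

\begin{proof}
Let $s\colon S^V\wedge S^n\to S^V\wedge X$ have degree one. A linear isometric embedding $e\colon V\to W$ identifies $S^W$ with $S^{e(V)^\perp}\wedge S^V$. So it turns $1\wedge s$ into a degree one map $S^W\wedge S^n\to S^W\wedge X$. For $z\in S(W)$, let $s_z$ be the map obtained from $e_z$. Together the $s_z$ form a map
\[
\beta\colon S(W)_+\wedge S^W\wedge S^n\to S^W\wedge X.
\]
Let $Y$ be its mapping cone. Fix $z_0\in S(W)$. The inclusion of $\Sigma^jK$ in the mapping cone of $s_{z_0}$ is a homology isomorphism of simply connected spaces. Hence $Y\simeq\Sigma^jK\cup D^{n+2j}$, and $[Y]$ maps to the suspension of $[S(W)]\times[S^{j+n}]$.

The map $\Sigma^\ell\beta$ arises in the same way from the embeddings $(e_z,0)\colon V\to W\oplus V$. The homotopy $(\cos\theta\cdot e_z,\sin\theta\cdot 1_V)$ makes these independent of $z$. So $\Sigma^\ell\beta$ factors up to homotopy through the projection to $S^{j+n+\ell}$. It is therefore null on a sphere representing $[S(W)]\times[S^{j+n+\ell}]$, and this gives a degree one map $S^{n+2j+\ell}\to\Sigma^\ell Y$.

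The family $h(s_z,w)$, evaluated on $[S^{1+j+n}]$, defines a homomorphism
\[
\Phi\colon H_{j-1}(S(W)\times S(W))\to\tilde H_{n+2j}(\Sigma^{2j}X\wedge X).
\]
Let $\delta$ be the image of $[S(W)]$ under the diagonal, and put $w_0=-z_0$. Then $\delta=[S(W)]\times[w_0]+[z_0]\times[S(W)]$, even when $j=1$. By Lemma~\ref{hopf}(a), $\Phi$ of the first term maps to $\pm\Delta_*[Y]$. By Lemma~\ref{hopf}(b), $\Phi$ of the second term is $\pm\Sigma^{2j}\Delta_*[X]$. It remains to compute $\Phi(\delta)$.

Let $M$ be the Thom space of the bundle over $S(W)$ with fiber $e_z(V)^\perp$, so that $S(W)_+\wedge S^W\cong M\wedge S^V$. Translation in the direction $z=e_zv_0$ does not change the coordinate in $e_z(V)^\perp$. Hence the family $h(s_z,z)$ is the composite of $1_M\wedge h(s,v_0)$ with $\kappa\wedge1_{X\wedge X}$, where
\[
\kappa\colon M\wedge S^V\wedge S^V\to S^W\wedge S^W,\qquad(z,y,v,v')\mapsto(y+e_zv,\,y+e_zv').
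\]
The fundamental class of the source of $\kappa$ has degree $2j+\ell-1$. If $\ell\ge2$, then $\kappa_*$ kills it, and $\Phi(\delta)=0$. If $\ell=1$, each point $(x,x')$ with $x\ne x'$ is a regular value with two preimages, given by $z=\pm(x-x')/|x-x'|$. So $\kappa$ has even degree, and $\Phi(\delta)$ vanishes modulo $2$.
\end{proof}

\section{Quadratic dualities and Lin's theorem}\label{sec:lin}

Let $\sigma$ be the sign representation of $C_2$. For a spectrum $A$, put
\[
D_2^\ell A=(S(\ell\sigma)_+\wedge A\wedge A)_{hC_2},\qquad D_2A=D_2^\infty A.
\]
There is an inclusion $i\colon A\wedge A=D_2^1A\to D_2^\ell A$ and a transfer $\tr\colon D_2^\ell A\to A\wedge A$. They satisfy $\tr\circ\, i=1+\tau$, where $\tau$ is the twist.

When $\ell\le\rho(k)$, the map \eqref{HR} gives an equivariant homeomorphism, and with it James periodicity \cite{James}:
\begin{equation}\label{james}
S(\ell\sigma)_+\wedge S^{k}\cong S(\ell\sigma)_+\wedge S^{k\sigma},\qquad
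\Sigma^{2k}D_2^\ell A\simeq D_2^\ell(\Sigma^kA).
\end{equation}
The equivalence commutes with $i$.

Let $P_m^{m'}$ be the stunted real projective spectrum with cells in dimensions $m,\dots,m'$, and let $P_m=P_m^\infty$. Then $D_2^\ell S^m=\Sigma^mP_m^{m+\ell-1}$, and $i$ is the inclusion of the bottom cell. The Spanier--Whitehead dual of $P_m^{m'}$ is $\Sigma P_{-m'-1}^{-m-1}$ \cite{AtT}. In particular $P_{-r-1}^{-1}$ is dual to $\Sigma(\RP^r_+)$, so its top cell splits off. Therefore
\begin{equation}\label{inj}
\pi_{-2}P_{-r-1}^{-2}\to\pi_{-2}P_{-r-1}\quad\text{is injective.}
\end{equation}

Let $R$ be $\Z$ or $\Z/2$. An $R$-spine means a spine or a mod $2$ spine, respectively. A class in $\pi_n(E\wedge E)$ is an \emph{$R$-duality} if its Hurewicz image is nondegenerate over each residue field of $R$.

\begin{defn}
A \emph{block} of dimension $n$ over $R$ is a pair $(A,f)$. Here $A$ is a finite spectrum whose cells have dimension $<n/2$, and $f\in\pi_{n-1}(A\wedge A)$ has zero Hurewicz image with coefficients in $R$.

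The block is \emph{$\ell$-null} if $if=0$ in $\pi_{n-1}D_2^\ell A$. It is \emph{essential} if $i(u\wedge1)f\ne0$ in $\pi_{n-1}D_2A$ for every $R$-homology equivalence $u\colon A\to A$.
\end{defn}

Let $A^\vee$ be the dual of $A$, and let $E(A,f)$ be the cofiber of the adjoint $\Sigma^{n-1}A^\vee\to A$ of $f$. For example, a class $f$ in the stable $t$-stem gives a block $(S^m,f)$ of dimension $2m+t+1$, with $E(S^m,f)=S^m\cup_fe^{m+t+1}$.

For $c\in\Z$, the suspension $\Sigma^c(A,f)=(\Sigma^cA,\Sigma^{2c}f)$ is a block of dimension $n+2c$, with cofiber $\Sigma^cE(A,f)$. By \eqref{james}, whether it is $\ell$-null depends only on $c$ modulo $a(\ell)$. Whether it is essential depends only on $c$ modulo some power of two, since this can be tested in $D_2^p$ for one large $p$ independent of $c$.

\begin{lem}\label{block}
Let $(A,f)$ be a block of dimension $n$, and put $E=E(A,f)$.
\begin{enumerate}
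\item[(a)] If the block is $\ell$-null, there is $q\in\pi_nD_2^\ell E$ whose transfer is an $R$-duality.
\item[(b)] If the block is essential, there is no such $q\in\pi_nD_2E$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $B=E/A=\Sigma^nA^\vee$, and let $\gamma\in\pi_n(A\wedge B)$ be the canonical duality. Every element of this group is $(u\wedge1)\gamma$ for a self-map $u$ of $A$. Let $F^\ell$ be the fiber of $D_2^\ell E\to D_2^\ell B$. There is a map of cofiber sequences
\[
\begin{array}{ccccc}
A\wedge A&\to&A\wedge E&\to&A\wedge B\\
\downarrow&&\downarrow&&\downarrow\\
D_2^\ell A&\to&F^\ell&\to&S^{\ell-1}_+\wedge A\wedge B.
\end{array}
\]
So $(u\wedge1)\gamma$ lifts to a class $q\in\pi_nF^\ell$ exactly when $i(u\wedge1)f=0$.

Over a residue field of $R$ we have $H_*E=H_*A\oplus H_*B$, with the summands in degrees below and above $n/2$. The Hurewicz image of $\tr q$ is that of $(1+\tau)(u\wedge1)\gamma$. It is nondegenerate exactly when $u$ is a homology isomorphism. Taking $u=1$ proves (a). Since $\pi_nD_2B=0$, every element of $\pi_nD_2E$ comes from $F^\infty$. This proves (b).
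\end{proof}

The next proposition follows from Lemma~\ref{block}(a) and \cite[Thm.~C]{KR2}. We include an argument.

\begin{prop}\label{exist}
Let $(A,f)$ be an $\ell$-null block over $\Z$. For all large multiples $k$ of $a(\ell)$, there is an $\ell$-split Poincar\'e complex with simply connected spine of stable type $\Sigma^kE(A,f)$.
\end{prop}

\begin{proof}
Replace the block by its $k$-fold suspension. Its dimension $n$ is then large, and $E(A,f)$ is the suspension spectrum of a complex $K$ whose cells lie a bounded distance from $n/2$. Cup products in $K$ vanish.

In the configuration space model of $\Omega^\ell\Sigma^\ell K$ \cite{May}, let $F$ consist of the configurations of at most two points. Then $F/K\simeq D_2^\ell K$. By the Blakers--Massey and Freudenthal theorems, the class $q$ of Lemma~\ref{block}(a) comes from $\pi_n(F,K)$. This gives a complex $Y=K\cup D^n$ and a map $Y\to F$ extending the inclusion of $K$. The attaching map of $D^n$ dies in $\Omega^\ell\Sigma^\ell K$, so the top cell splits off after $\ell$ suspensions.

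Represent $x,y\in\tilde H^*(K)$ by maps to topological abelian groups, with a bilinear model for the cup product. Extend them to $F$ by summing over the labels of a configuration. On labels $b,b'$ the product of the extensions is
\[
(xy)(b)+(xy)(b')+x(b)y(b')+x(b')y(b).
\]
The first two terms give the zero class, and the last two give the transfer of $x\otimes y$. Thus $\langle xy,[Y]\rangle=\langle x\otimes y,\tr q\rangle$, and $Y$ satisfies Poincar\'e duality.
\end{proof}

In the following obstruction, no splitting is assumed of the complex that is being excluded.

\begin{prop}\label{obstruct}
Let $(A,f)$ be an essential block of dimension $n$ over $R$, and suppose all cells of $A$ have dimension $>n$. Then there is an integer $t$ with the following property. If $k$ is a positive multiple of $2^t$, no simply connected complex of stable type $\Sigma^kE(A,f)$ is an $R$-spine.
\end{prop}

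\begin{proof}
Put $E=E(A,f)$, $Z=E\wedge E$ and $T_p=\Sigma(S^{-p\sigma}\wedge Z)_{hC_2}$. Dualizing $S(p\sigma)_+\to S^0\to S^{p\sigma}$ gives a tower of cofiber sequences
\[
D_2E\to F(S(p\sigma)_+,Z)^{hC_2}\to T_p,\qquad p\ge1.
\]
For $p=1$ the first map is the transfer $D_2E\to Z$.

Lin's theorem \cite{Lin} states that $\holim_p\Sigma P_{-p}$ is the $2$-completion of $S^0$. The cells of $E$ filter $Z$, with one quotient $S^{m+m\sigma}$ for each $m$-cell, and with the other quotients induced from the trivial group. An induced quotient contributes a tower of null maps. The quotient $S^{m+m\sigma}$ contributes the $2$-completion of $S^m$ to $\holim_pT_p$. All cells of $E$ have dimension $>n$, so $\pi_n\holim_pT_p=0$, and hence $\lim_p\pi_nT_p=0$.

The groups $\pi_nT_p$ are finitely generated and the maps between them are rationally zero. So their images form a tower of finite groups with zero limit. We may therefore fix $p$ such that $\pi_nT_p\to\pi_nT_1$ is zero. Then any class in $\pi_nZ$ which extends to an equivariant map $S(p\sigma)_+\wedge S^n\to Z$ is a transfer.

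Let $k$ be large, with $\rho(k)\ge p$. Suppose $Y=K\cup D^N$ satisfies duality over $R$, where $K$ is simply connected of stable type $\Sigma^kE$. Over a suitable residue field, the homology of $E$ is nonzero and symmetric about $n/2$. So $N=n+2k$. We may assume the cells of $K$ lie a bounded distance from $k$.

The diagonal gives an equivariant map $S(p\sigma)_+\wedge Y\to Y\wedge Y$ from a free based $C_2$-complex. For $k$ large, the dimension of $S(p\sigma)_+\wedge K$ is below the connectivity of $Y\wedge Y$. So the map factors through $S(p\sigma)_+\wedge S^N$. The dimension of this complex is in turn below the connectivity of the pair $(Y\wedge Y,K\wedge K)$, which is about $3k$. We obtain an equivariant map
\[
S(p\sigma)_+\wedge S^{N}\to K\wedge K
\]
whose restriction to $S^N$ has Hurewicz image $\Delta_*[Y]$.

Stably the target is $S^{k+k\sigma}\wedge Z$. By \eqref{james} the source is $S^{k+k\sigma}\wedge S(p\sigma)_+\wedge S^n$. Desuspending, we find an $R$-duality in $\pi_nZ$ which extends over $S(p\sigma)_+\wedge S^n$. It is therefore a transfer, contrary to Lemma~\ref{block}(b).
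\end{proof}

\begin{cor}\label{period}
Let $\ell\ge2$ and $a=a(\ell)$, and let $(A,f)$ be an $\ell$-null block over $\Z$. Suppose every residue class modulo $a/2$ contains an integer $c$ with $\Sigma^c(A,f)$ essential. Then some $\ell$-split Poincar\'e complex has a spine of period $a$.
\end{cor}

\begin{proof}
Suspend the block by a large multiple of $a$, and let $n$ be its dimension. Let $K$ be the spine given by Proposition~\ref{exist}. By Proposition~\ref{construct}, its period is at most $a$.

Suppose $\Sigma^{c_0+id}K$ is a spine for all $i\ge1$, with $0<d<a$. Choose $c\equiv c_0\pmod{a/2}$ with $\Sigma^c(A,f)$ essential. We are free to change $c$ by multiples of a high power of two. The $2$-part of $d$ divides $a/2$, so we can arrange that $c\equiv c_0\pmod d$. We can also make $c$ so negative that the cells of $\Sigma^cA$ have dimension $>n+2c$. By Proposition~\ref{obstruct}, $\Sigma^{c+k}K$ is not a spine when $k$ is a large multiple of $2^td$. This is a contradiction.
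\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{sec:AB}

Let $V_{N,r}$ be the Stiefel manifold of orthonormal $r$-frames in $\R^N$. Recall the reflection map $P_{N-r}^{N-1}\to V_{N,r}$, which is $2(N-r)$-connected \cite{James}.

Suppose $\rho(N)=r$ and $N$ is large compared with $r$. Put $m=N-r-1$. Choose a section of $V_{N,r}\to S^{N-1}$, and pull back the bundle $V_{N,r+1}\to V_{N,r}$ along it. This gives a smooth bundle
\[
S^m\to X_N\to S^{N-1}.
\]
The manifold $X_N$ has dimension $2m+r$. Its spine is $K_N=S^m\cup_\alpha e^{m+r}$, where $\alpha\in\pi_{N-2}(S^m)=\pi_{r-1}^s$ is the boundary of the identity of $S^{N-1}$. When $r=1$ we have $\alpha=\pm2$.

\begin{lem}\label{bundle}
\begin{enumerate}
\item[(a)] The manifold $X_N$ is $(r+1)$-split.
\item[(b)] The class $\alpha$ is zero on the bottom cell of $P_m^{m+r}$.
\item[(c)] No odd multiple of $\alpha$ is zero on the bottom cell of $P_{-r-1}$.
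\end{enumerate}
\end{lem}

\begin{proof}
The manifold $X_N$ is the sphere bundle of a stably trivial vector bundle over a sphere. So it is stably parallelizable, and the attaching map of its top cell is stably null. The complex $\Sigma^{r+1}K_N$ is $(m+r)$-connected, so $\pi_{2m+2r}(\Sigma^{r+1}K_N)$ is stable. This proves (a).

Consider the fibration $V_{N-1,r}\to V_{N,r+1}\to S^{N-1}$. By naturality, the boundary of the identity of $S^{N-1}$ is the image of $\alpha$ under the inclusion $S^m\to V_{N-1,r}$ of the bottom cell. It dies in $V_{N,r+1}$, which proves (b).

For $r=1$, (c) holds because $\pi_{-2}P_{-2}=\Z$. Let $r\ge2$, so that $N$ is even. Suppose $b\alpha$ dies in $P_{-r-1}$, with $b$ odd. By \eqref{inj} it dies in $P_{-r-1}^{-2}$. This spectrum has $r=\rho(N)$ cells, so \eqref{james} shows that $b\alpha$ dies in $P_m^{N-2}$, and hence in $V_{N-1,r}$. Thus the degree $b$ self-map of $S^{N-1}$ lifts to $V_{N,r+1}$. So does the degree $2$ map, by way of $S^{N-1}\to\RP^{N-1}\to P_m^{N-1}$. Therefore the identity lifts, and $S^{N-1}$ has $\rho(N)$ independent vector fields. This contradicts Adams's theorem.
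\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\ell\le\rho(j)$, apply Proposition~\ref{construct}.

Otherwise put $r=\rho(j)<\ell$. Let $k$ be a large power of two, and let $N=k-j$. Then $\rho(N)=r$, and $X_N$ is $\ell$-split. The complex $\Sigma^jK_N$ has stable type $\Sigma^kE(S^{-r-1},\alpha)$.

By Lemma~\ref{bundle}(c), $(S^{-r-1},\alpha)$ is an essential block over $\Z/2$. Its dimension is $-r-2$, so Proposition~\ref{obstruct} applies. The class $\alpha$ may depend on $k$, but it ranges over a finite set, so one value of $t$ serves for all $k$. For $k\ge2^t$, the complex $\Sigma^jK_N$ is not a mod $2$ spine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If (2) fails, Example~\ref{lens} or the manifold $X_N$ just used is a counterexample to (1). Suppose (2) holds. For $\ell\ge2$, apply Proposition~\ref{construct}.

For $\ell=1$, we have $\rho(j)\ge2$. The construction in that proposition gives the same maps $s_z$ whether we start with $s$, or with $\Sigma s$ and $\ell=2$, taking $v_0$ along the coordinate used by $s$. So the one complex $Y$ is both $1$-split and Poincar\'e.
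\end{proof}

\section{Proof of Theorem \ref{C}}\label{sec:C}

We will apply Corollary~\ref{period} to a wedge of blocks, chosen to account for the residue classes modulo $a/2$ one at a time. Most of them come from $K$-theory. From now on, blocks are over $\Z$.

\subsection*{Blocks from $K$-theory}
Let $KO$ and $KU$ be the $2$-complete $K$-theory spectra, and let $\psi=\psi^3$. Let $L$ be $K(1)$-localization at $2$. For a finite spectrum $Z$ there is a natural fiber sequence \cite{Bousfield}
\[
LZ\to KO\wedge Z\xrightarrow{\psi-1}KO\wedge Z.
\]
Write $\zeta\colon KO_{t+1}Z\to\pi_tLZ$ for its boundary map. The sequence shows that for $t\ne0,-1$, the order of $\pi_tLS^0$ divides $2(t+1)$.

We also use Mahowald's telescope theorem \cite{Mahbo,Bousfield}. If $Z$ is a finite $2$-torsion spectrum and $v$ is a $v_1$-self-map of $Z$, then $\pi_*LZ=v^{-1}\pi_*Z$.

\begin{lem}\label{realize}
Let $C$ be a finite spectrum, let $a=a(\ell)$, and let $m_0,t_0\in\Z$. There are arbitrarily large $t\equiv t_0\pmod{2a}$ with the following property. Suppose $m\equiv m_0\pmod a$, and $z\in KO_{t+1}(C\wedge C)$ satisfies
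\[
i(z)\in(\psi-1)KO_*(D_2^\ell\Sigma^mC).
\]
Then $\zeta z$ is the image of a $2$-primary torsion class $f\in\pi_t(C\wedge C)$ such that the block $(\Sigma^mC,f)$ is $\ell$-null.
\end{lem}

\begin{proof}
Let $F$ be the fiber of $i\colon C\wedge C\to\Sigma^{-2m}D_2^\ell\Sigma^mC$. By \eqref{james} it depends only on $m_0$. The hypothesis says that $\zeta z$ lifts to $\pi_tLF$. So it is enough to find $t$ for which the $2$-primary torsion of $\pi_tF$ maps onto $\pi_tLF$.

Inside the class of $t_0$, choose a residue class modulo a higher power of two which contains no integer $d-1$ with $d$ the dimension of a cell of $F$. For large $t$ in this class, $\pi_tLF$ is killed by a fixed power $2^e$. It is then a quotient of $\pi_{t+1}L(F/2^e)$. The groups $\pi_*L(F/2^e)$ are finite and periodic. By the telescope theorem, $\pi_{t+1}(F/2^e)$ maps onto $\pi_{t+1}L(F/2^e)$ for all large $t$. Applying the Bockstein proves the lemma.
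\end{proof}

\begin{lem}\label{spheres}
Let $a\ge16$ be a power of two, and put $r=\rho(a/2)$. Let $n\equiv-r-2\pmod8$, and let $c$ be a multiple of $4$ with $0<c<a/2$. There is an $(r+1)$-null block $(S^m,f)$, of dimension congruent to $n$ modulo $2a$, such that $\Sigma^{-c}(S^m,f)$ is essential.

Here $m=c-r'-1$, where $r'\equiv r\pmod8$ can be taken arbitrarily large. The class $f\in\pi^s_{r'-1}$ maps to $\zeta\xi$, for a generator $\xi$ of $\pi_{r'}KO$.
\end{lem}

\begin{proof}
We recall Adams's calculation \cite[Thm.~7.4]{Adams}. Let $\lambda$ be the Hopf line bundle. The group $\widetilde{KO}(\RP^s)$ is cyclic of order $2^{\phi(s)}$ on $\lambda-1$, and $\psi$ is the identity on it. If $s\equiv0,1,2,4\pmod8$, a generator of $\widetilde{KO}(S^s)$ pulls back to the element of order two. This applies to $s=r$, for which $2^{\phi(r)}=a$.

Take $r'\equiv2c-n-2\pmod{2a}$ large, and put $m=c-r'-1$ and $k=r'-r-c$. Then $r'\equiv r\pmod8$ and $4\mid k$, so $k\lambda$ is a spin bundle. Duality, the Thom isomorphism and Bott periodicity give
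\[
KO_{c-1}(P_m^{m+r-1})\cong KO^{-c}(P_{k+1}^{k+r})\cong\widetilde{KO}{}^{\,r-r'}(\RP^r)\cong\Z/a.
\]
The class $\xi$ on the bottom cell is the element of order two.

The operation $\psi$ multiplies the Thom class of $k\lambda$ by $1+\frac12(1-3^{-k/2})(\lambda-1)$ \cite[\S5]{AdamsJ}. This factor acts on $\lambda-1$ as $3^{-k/2}$. Bott periodicity contributes $3^{(r'-r)/2}$, so $\psi$ acts on our group as $3^{c/2}$. The $2$-part of $3^{c/2}-1$ equals that of $2c$, and so divides $a/2$. Hence the element of order two lies in the image of $\psi-1$. For suitable $r'$, Lemma~\ref{realize} now gives an $(r+1)$-null block $(S^m,f)$. Its dimension is $2m+r'\equiv n\pmod{2a}$.

On the other hand, $KO_{-1}(P_{-r'-1}^{-2})\cong\widetilde{KO}(\RP^{r'})$. On this group $\psi=1$, and $\xi$ on the bottom cell is nonzero. So $f$ is nonzero on the bottom cell of $P_{-r'-1}^{-2}$. By \eqref{inj}, the block $(S^{-r'-1},f)$ is essential.
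\end{proof}

One family of residue classes calls for the complex $C_\eta=S^0\cup_\eta e^2$ in place of a sphere.

\begin{lem}\label{Ceta}
Let $m$ be odd and $d$ even, and put $A=\Sigma^mC_\eta$. Let $w$ be whichever of $d-m\pm1$ is divisible by $4$. There is a class $z\in KO_{d-2m}(C_\eta\wedge C_\eta)=KO_d(A\wedge A)$, depending only on $d-2m$, with the following properties.
\begin{enumerate}
\item[(a)] If $w=0$ and $d\equiv6\pmod8$, then $i(z)\notin(\psi-1)KO_d(D_2A)$.
\item[(b)] If $w\equiv4\pmod8$, then $i(z)\in(\psi-1)KO_d(D_2^{11}A)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $KO\wedge C_\eta\simeq KU$ as $KO$-modules. The maps $x\otimes y\mapsto xy$ and $x\otimes y\mapsto x\bar y$ split $KU\wedge_{KO}KU$ as a product of two copies of $KU$, and the space of $KO$-algebra automorphisms of $KU$ is the discrete group $C_2$ \cite[Prop.~5.3.1, Thm.~11.1.1]{Rognes}. Hence, as spectra with $C_2$-action,
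\[
KO\wedge C_\eta\wedge C_\eta\simeq KU\vee KR.
\]
Here $KU$ has the trivial action, and $KR$ is $KU$ with complex conjugation.

By Atiyah \cite{AtR}, $S^{1+\sigma}\wedge KR\simeq KR$, and the map $KR\to S^{3\sigma}\wedge KR$ is equivariantly null. In particular $KR_{hC_2}\simeq KO$. We obtain splittings
\[
KO\wedge D_2^pA\simeq(KU\wedge\Sigma^mP_m^{m+p-1})\vee(S(p\sigma)_+\wedge KR)_{hC_2},
\]
compatible as $p$ varies. For $p$ even, the first summand contributes $\Z/2^{p/2}$ in degree $d$, and these groups map injectively to their colimit $D=\Z/2^\infty$. So $KO_d(D_2A)=D\oplus\pi_dKO$. Let $z$ generate the first summand for $p=1$. Then $i(z)$ is the element of order two in $D$.

Since $D$ is the maximal divisible subgroup, $\psi$ preserves it. We claim that $\psi$ acts on $D$ as $3^{w/2}$. Put $b=d+1-w$, which is $m$ or $m+2$. There are maps $S^b\to A\to S^b$ whose composite has degree two. The group $KU_d(D_2S^b)=KU_{w-1}(P_b)$ is $\Z/2^\infty$, and for odd $k$ the operation $\psi^k$ acts on it as $k^{w/2}$. This follows from \cite[Thm.~7.3]{Adams} by duality and \eqref{james}. Consider
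\[
KU_d(D_2S^b)\to KO_d(D_2S^b)\to KO_d(D_2A)\to KO_d(D_2S^b)\to KU_d(D_2S^b),
\]
where the outer maps are realification and complexification. We have $D_2(2)=2+i\circ\tr$, and the second term kills divisible elements because it factors through a sphere. So the composite is $2(1+\psi^{-1})=4$, which is nonzero. The first group therefore maps onto $D$, compatibly with $\psi$. This proves the claim.

In case (a), $\pi_dKO=0$ and $\psi-1$ is zero. In case (b), $\psi-1$ acts on $D$ as $8$ times a unit. Let $y\in KO_d(D_2^8A)$ generate the first summand, which is $\Z/16$. Then $(\psi-1)y-i(z)$ vanishes in $KO_d(D_2A)$. So it lies in the second summand, and comes from $\pi_{d+1}(S^{8\sigma}\wedge KR)_{hC_2}$. As $S^{8\sigma}\wedge KR\to S^{11\sigma}\wedge KR$ is null, it already vanishes in $KO_d(D_2^{11}A)$.
\end{proof}

\begin{lem}\label{three}
Let $\ell\ge11$ and $a=a(\ell)$. Let $n\equiv2\pmod8$ and $c\equiv2\pmod4$. There is an $\ell$-null block $(A,f)$, of dimension congruent to $n$ modulo $2a$, such that $\Sigma^{-c}(A,f)$ is essential. The cells of $A$ can be taken arbitrarily far below half the dimension of the block.
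\end{lem}

\begin{proof}
Take $d\equiv n-2c\pmod{2a}$ very negative, so that $d\equiv6\pmod8$. Put $m=d+1$ if $c\equiv6\pmod8$, and $m=d-1$ if $c\equiv2\pmod8$. In Lemma~\ref{Ceta}, the pair $(m,d)$ has $w=0$, and the pair $(m+c,d+2c)$ has $w\equiv4\pmod8$. Both use the same class $z$.

By Lemmas~\ref{Ceta}(b) and~\ref{realize}, for suitable $d$ there is a $2$-primary class $f$ mapping to $\zeta z$ such that $(\Sigma^{m+c}C_\eta,f)$ is $\ell$-null. This block has dimension $d+2c$. By Lemma~\ref{Ceta}(a), $if\ne0$ in $\pi_{d-1}D_2\Sigma^mC_\eta$.

To control self-equivalences we add one cell. At the prime $3$ we have $\Sigma^{-1}C_\eta\simeq S^{-1}\vee S^1$, and both $\pi_{11}^s$ and $\pi_{13}^s$ contain elements of order $3$ \cite[App.~A3]{Rav}. These give a map $\Sigma^{-1}C_\eta\to S^{-12}$ of order $3$ which is nonzero on both summands. Let $C$ be its cofiber.

A self-equivalence of $C$ must act by the same sign on all three cells. Self-maps of $C_\eta$ are determined by their effect on homology, so it induces $\pm1$ on the quotient $C_\eta$. At the prime $2$ we have $C\simeq S^{-12}\vee C_\eta$. So $f$ may be regarded as a class in $\pi_*(C\wedge C)$, and $(\Sigma^{m+c}C,f)$ is $\ell$-null. For any self-equivalence $u$ of $C$, the class $i(u\wedge1)f$ projects to $\pm if\ne0$ in $\pi_{d-1}D_2\Sigma^mC_\eta$. Thus $(\Sigma^mC,f)$ is essential.
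\end{proof}

We need one elementary criterion as well.

\begin{lem}\label{eta}
A block $(S^m,f)$ is essential if $m\equiv0\pmod4$ and $\eta f\ne0$. It is also essential if $m\equiv1\pmod4$ and $\eta f$ is not divisible by $2$.
\end{lem}

\begin{proof}
If $f$ is zero on the bottom cell of $P_m$, then its composite with the attaching map $S^{m-1}\to P_{m-2}^{m-1}$ is zero. In both cases $Sq^2$ is nonzero on the bottom class of $P_{m-2}^m$. If $m\equiv0$, then $P_{m-2}^{m-1}=S^{m-2}\vee S^{m-1}$, and the attaching map has first component $\eta$. If $m\equiv1$, then $P_{m-2}^{m-1}=S^{m-2}\cup_2e^{m-1}$, and the attaching map is $\eta$ on the bottom cell.
\end{proof}

\subsection*{Assembling the blocks}

\begin{proof}[Proof of Theorem \ref{C}]
For $\ell\le2$, the spine in Example~\ref{lens} has period $2$, by that example and Theorem~\ref{A}. Let $\ell\ge3$, and put $a=a(\ell)$ and $r=\rho(a/2)$. Then $r<\ell$ and $a(r+1)=a$, so we may assume $\ell=r+1$.

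Take a large $N\equiv a/2\pmod a$. By Lemma~\ref{bundle}, the block $(S^{N-r-1},\alpha)$ is $\ell$-null, and its $(-N)$-fold suspension is essential. This accounts for the residue class $0$ modulo $a/2$. The dimension of the block is $n=2N-r-2$.

Suppose first that $r\in\{2,4,8\}$, so that $a=2r$. Then $\binom{N-r-1}{r}$ is odd. The map $X_N\to V_{N,r+1}$ shows that $Sq^r$ is nonzero on the bottom class of $K_N$, so $\alpha$ has odd Hopf invariant. Hence $\alpha$ is nonzero on the bottom cell of $P_m$ whenever $\binom mr$ is even. Every residue class modulo $r$ contains such an $m$, and Corollary~\ref{period} applies.

Now let $r\ge9$. Then $a\ge32$ and $n\equiv-r-2\pmod8$. For each $c$ with $0<c<a/2$, we give an $\ell$-null block, of dimension congruent to $n$ modulo $2a$, whose $(-c)$-fold suspension is essential.
\begin{enumerate}
\item \emph{$c$ is odd.} Choose $t\in\{3,10,13\}$ with $t\equiv n+1\pmod4$, and $f\in\pi_t^s$ of order $3$ \cite[App.~A3]{Rav}. Then $m=(n-t-1)/2$ is odd. The block $(S^m,f)$ is $2$-null, since $P_m^{m+1}$ is a mod $2$ Moore spectrum. Its odd suspensions are essential, since for them $\tr(if)=2f\ne0$.

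\item \emph{$c\equiv0\pmod4$.} Use Lemma~\ref{spheres}.

\item \emph{$c\equiv2\pmod4$ and $r\equiv0,1\pmod8$.} Take the block $(S^m,f)$ which Lemma~\ref{spheres} provides for the value $4$. Then $\eta f$ maps to $\zeta(\eta\xi)\ne0$. If $r\equiv1$, then $m-c\equiv0\pmod4$. If $r\equiv0$, then $m-c\equiv1\pmod4$, and $\zeta(\eta\xi)$ generates $\pi_{r'}LS^0=\Z/2$. In both cases Lemma~\ref{eta} applies.

\item \emph{$c\equiv2\pmod4$ and $r\equiv2\pmod8$.} Take $f=\eta\bar\kappa\in\pi_{21}^s$ and $m=n/2-11$. Then $m\equiv3\pmod4$, so $\eta$ is zero on the bottom cell of $P_m^{m+2}$, and $(S^m,f)$ is $3$-null. The class $\eta^2\bar\kappa$ is nonzero in $\pi_{22}^s\cong(\Z/2)^2$ \cite[App.~A3]{Rav}, so Lemma~\ref{eta} applies.

\item \emph{$c\equiv2\pmod4$ and $r\equiv4\pmod8$.} Here $\ell\ge13$ and $n\equiv2\pmod8$. Use Lemma~\ref{three}.
\end{enumerate}

List these blocks without repetition as $(A_s,f_s)$, including the one given by $\alpha$. Suspend each by a multiple of $a$ so that all have dimension exactly $n$. The stem $r-1$ of $\alpha$ and the stems used in (1) and (4) are distinct, and the other stems can be chosen as large as we like. So we may assume that no two of the $A_s$ have homology in the same degree.

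Put $A=\bigvee A_s$ and $f=\sum f_s$. The block $(A,f)$ is $\ell$-null. If $u$ is a self-equivalence of $A$, then each diagonal component $u_s\colon A_s\to A_s$ is an equivalence. Projection to $A_s$ carries $i(u\wedge1)f$ to $i(u_s\wedge1)f_s$. Hence a suspension of $(A,f)$ is essential as soon as the same suspension of one $(A_s,f_s)$ is essential. This happens in every residue class modulo $a/2$, and Corollary~\ref{period} completes the proof.
\end{proof}

For the complex $K$ just constructed, every progression of difference less than $a(\ell)$ contains suspensions which are not spines. We have not shown that $\Sigma^jK$ is a spine \emph{only} when $a(\ell)$ divides $j$. Is there, for every $\ell$, an $\ell$-split Poincar\'e complex whose spine has that property?

\end{document}
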